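# Cabibbo-suppressed and color-suppressed B decays involving tensor mesons beyond the factorization hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The color-suppressed decays of $B$ mesons to a charmed meson and a light tensor meson are computed at leading power in $\Lambda_{QCD}/m_{b,c}$, without form factors or heavy-meson wave functions. Each amplitude is a calculable multiple of a vector-meson amplitude: $K_2^*$ is paired with $K^*$, $f_2$ with $\rho$, and $a_2$ with $\omega$. We include the two-gluon component of the $f_2$, and the $O(\alpha_s)$ correction at leading order in $1/N_c$. For strange mesons the relation holds because the long-distance term of the known factorization theorem turns out to be local. Up to power corrections we find $Br(\bar B^0\to D^0\bar K_2^{*0})=(2.2\pm0.7)\times10^{-5}$, which is fifty times the original quark-model value and agrees with experiment. The $B\to K^*D_2^*$ branching ratios are about $1\times10^{-4}$.

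PACS number(s): 13.25.Hw, 12.39.St, 14.40.Nd

## 1. Introduction

Dalitz plot analyses at LHCb have measured several $B$ decays to tensor mesons, among them $\bar B^0\to D^0f_2(1270)$, $\bar B^0\to D^0\bar K_2^{*0}$, $\bar B_s\to D^0K_2^{*0}$ and $B\to D_2^*K$ [1, 2]. These modes test how QCD forms an orbitally excited meson in a weak decay.

The Cabibbo-suppressed modes were computed by Muñoz, Rojas and López Castro [3] with the factorization hypothesis and the ISGW quark model. They found branching ratios up to $6\times10^{-5}$ for $B\to(K^*,D^*)D_2^*$. Their value for the color-suppressed mode $\bar B^0\to D^0\bar K_2^{*0}$ is $4.2\times10^{-7}$, whereas experiment gives $(2.1\pm0.9)\times10^{-5}$. Later work used improved form factors [4], or added non-factorizable graphs at lowest order in the perturbative QCD (PQCD) approach [5]. All these calculations depend on model wave functions of the heavy mesons.

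A model-independent framework is the factorization theorem of Mantry, Pirjol and Stewart [6], derived in soft-collinear effective theory for light pseudoscalar ($P$) and vector ($V$) mesons. It was extended to isosinglets in ref. [7] and to excited charmed mesons in ref. [8]. It relates $D$ to $D^*$ modes and, at lowest order in $\alpha_s$, $\pi^0$ to $\rho^0$ modes. For kaons it contains an additional long-distance term, with an unknown function for each meson.

In the present paper we obtain three results which, to our knowledge, are new.

1. The long-distance term reduces to the ordinary distribution amplitude of the light meson.
2. Each color-suppressed amplitude for a light tensor meson $T$ is proportional to one for a vector meson. This remains true when the two-gluon component of the $f_2$ is included.
3. The $O(\alpha_s)$ correction to the ratio follows in closed form at leading order in $1/N_c$.

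Our method requires an energetic light meson recoiling against a charmed one. We therefore do not improve the estimates of ref. [3] for $B\to D^{(*)}D_2^*$, charmonium modes, $b\to u$ modes or $D$ decays.

Section 2 derives the decay amplitudes from the effective Hamiltonian. Section 3 relates tensor to vector modes and computes the radiative correction. Section 4 contains the inputs and the numerical results, and section 5 our conclusions.

## 2. Effective weak Hamiltonian and decay amplitudes

The transitions $b\to c\bar uq'$, with $q'=s$ (Cabibbo-suppressed) or $q'=d$, are governed by

$$
{\cal H}_{eff}=\frac{G_F}{\sqrt2}V_{cb}V_{uq'}^*\left[C_1(\bar cb)(\bar q'u)+C_2(\bar c_ib_j)(\bar q'_ju_i)\right]+h.c., \tag{1}
$$

where the currents are $V-A$. We consider $\bar B\to HM$, where $H$ is any charmed meson and $M$ is a light meson that cannot be made from the pair $q'\bar u$ alone.

Let $n$ and $\bar n$ be light-like, with $n\cdot\bar n=2$. The meson $M$ moves along $n$ with large momentum $\bar p=\bar n\cdot p\simeq2E$. We write $\Lambda$ for the hadronic scale, $\xi$ and $A$ for collinear fields, $h$ for heavy quarks and $\psi$ for soft light quarks. We use the gauge $\bar n\cdot A=0$ and absorb the soft Wilson lines along $n$ into $h$ and $\psi$.

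We take the following result from ref. [6]. At the first non-vanishing order in $\Lambda/(m_b,m_c,E)$, the amplitude is the time-ordered product of

$$
\sqrt2\,G_FV_{cb}V_{uq'}^*\sum_{i=0,8}c_i\,[\bar h_c\not{n}P_Lt_ih_b]\,[\bar\xi_{q'}\not{\bar n}P_Lt_i\xi_u] \tag{2}
$$

with two insertions of

$$
{\cal L}=g\,\bar\xi\not{A}_\perp\psi+g\,\bar\psi\not{A}_\perp\xi . \tag{3}
$$

Here $t_0=1$ and $t_8=T^a$, and at tree level $c_0=C_1+C_2/N_c$ and $c_8=2C_2$. Soft and collinear matrix elements then factorize. As in ref. [6], we assume that the integrals over the soft fields converge, so that they are dominated by distances of order $1/\Lambda$.

**The three contractions.** The soft fields lie on the ray $sn$. Let $\bar\psi(sn)\sim e^{-ik_1s}$ and $\psi(sn)\sim e^{-ik_2s}$, with $k_j\to k_j-i\epsilon$ understood in all denominators. Let $x$ be the momentum fraction of the quark in $M$, and $\bar x=1-x$.

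There are three tree graphs [6, 7]: color-suppressed emission (C), $W$ exchange (E) and two-gluon production (G). They replace the collinear current in Eq. (2) by

$$
\begin{aligned}
C&=\Big[\bar\xi_{q'}\not{\bar n}P_Lt_i\,\frac{i\not{n}/2}{k_1+k_2}\,ig\gamma_\perp^\mu T^b\psi_u\Big]\frac{i}{\bar x\bar pk_1}\Big[\bar\psi_q\,ig\gamma_{\perp\mu}T^b\xi_q\Big],\\
E&=\Big[\bar\psi_{q'}\,ig\gamma_\perp^\mu T^b\,\frac{-i\not{n}/2}{k_1+k_2}\not{\bar n}P_Lt_i\xi_u\Big]\frac{i}{x\bar pk_2}\Big[\bar\xi_q\,ig\gamma_{\perp\mu}T^b\psi_q\Big],\\
G&=\bar\psi_{q'}\,ig\not{A}_\perp\frac{-i\not{n}/2}{k_1}\not{\bar n}P_Lt_i\,\frac{i\not{n}/2}{k_2}\,ig\not{A}_\perp\psi_u .
\end{aligned}\tag{4}
$$

We project the collinear fields on a color singlet,

$$
\xi_2\bar\xi_1\to-\frac{P_L\not{n}}{4N_c}\,(\bar\xi_1\not{\bar n}P_L\xi_2),\qquad
A^b_{\perp\mu}A^c_{\perp\nu}\to\frac{\delta^{bc}g_{\perp\mu\nu}}{2(N_c^2-1)}\,A^a_\perp\!\cdot\!A^a_\perp .
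$$

The other projections do not contribute. The right-handed one vanishes by chirality, and the chiral-odd one because $\gamma_\perp^\mu\gamma_\perp^\nu\gamma_{\perp\mu}=0$. The product $A^a_\mu A^a_\nu$ is symmetric, so only its trace survives contraction with $\gamma_\perp^\mu\gamma_\perp^\nu$. Hence $M$ has helicity zero.

We now use $\gamma_\perp^\mu\not{n}\gamma_{\perp\mu}=-2\not{n}$ and $T^bt_iT^b=\kappa_it_i$, with $\kappa_0=C_F$ and $\kappa_8=-1/(2N_c)$. This gives

$$
\begin{aligned}
C&=\frac{g^2\kappa_i}{N_c}\,\frac{\bar\xi_{q'}\not{\bar n}P_L\xi_q}{\bar x\bar p}\;\frac{\bar\psi_q\not{n}P_Lt_i\psi_u}{k_1(k_1+k_2)},\\
E&=-\frac{g^2\kappa_i}{N_c}\,\frac{\bar\xi_q\not{\bar n}P_L\xi_u}{x\bar p}\;\frac{\bar\psi_{q'}\not{n}P_Lt_i\psi_q}{k_2(k_1+k_2)},\\
G&=\frac{g^2\kappa_i}{N_c}\,\frac{A^a_\perp\!\cdot\!A^a_\perp}{2C_F}\;\frac{\bar\psi_{q'}\not{n}P_Lt_i\psi_u}{k_1k_2}.
\end{aligned}\tag{5}
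$$

The color factor $\kappa_i$ is the same in all three graphs. The soft weights obey

$$
\frac1{k_1(k_1+k_2)}+\frac1{k_2(k_1+k_2)}=\frac1{k_1k_2}, \tag{6}
$$

with consistent $i\epsilon$ prescriptions. Since $1/(k-i\epsilon)=i\int_0^\infty ds\,e^{-iks}$, only two soft numbers occur:

$$
S_C=\int_{0<s_2<s_1}\!\!ds_1ds_2\,\Sigma,\qquad S_E=\int_{0<s_1<s_2}\!\!ds_1ds_2\,\Sigma,
$$

$$
\Sigma=\sum_ic_i\kappa_i\langle H|[\bar h_c\not{n}P_Lt_ih_b](0)\;\bar\psi(s_1n)\not{n}P_Lt_i\psi(s_2n)|\bar B\rangle . \tag{7}
$$

The flavors of $\bar\psi$ and $\psi$ are fixed by $B$ and $H$. The numbers $S_C$ and $S_E$ are complex and do not depend on $M$.

**The long-distance term.** The gluon in C and E has virtuality of order $E\Lambda$, but the quark propagator $1/(k_1+k_2)$ can approach the mass shell. For this reason ref. [6] adds a term containing a new function $\Psi_M$ of a transverse separation. That term was shown to vanish for $\pi$ and $\rho$, but not for kaons, and it would spoil a relation between $K_2^*$ and $K^*$. We now evaluate it.

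Integrate out only the gluon. What remains is the collinear current $J(0)$ of Eq. (2) and a four-quark interaction. At leading power the soft fields in this interaction do not depend on the coordinate $t$ along $\bar n$. After integration over $t$, the interaction is a sum of terms

$$
\int ds\,d^2y_\perp\;\sigma(s,y_\perp)\,{\cal O}(s,y_\perp),
$$

where $\sigma$ is a soft bilinear and ${\cal O}$ is a collinear bilinear that carries no momentum $\bar n\cdot p$. In refs. [6, 7], ${\cal O}$ is the bilinear whose two fields have equal labels $\omega$.

The variable $s$ is the light-front time of the collinear sector. Every collinear quantum has $\bar n\cdot p>0$. Hence ${\cal O}$ contains only terms of the form $b^\dagger b$ and $d^\dagger d$, and ${\cal O}|0\rangle=0$. It follows that

$$
\langle M|T\,{\cal O}(s,y_\perp)J(0)|0\rangle=\theta(s)\,\langle M|[{\cal O}(s,y_\perp),J(0)]|0\rangle . \tag{8}
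$$

The soft matrix element confines $s$ to values of order $1/\Lambda$, whereas collinear fields of virtuality $\Lambda^2$ evolve over $s\sim\bar p/\Lambda^2$. At leading power we may therefore set $s=0$ inside the commutator. It is then fixed by the canonical relation

$$
\{\xi(t,y_\perp),\bar\xi(0)\}=\tfrac14\not{n}\,\delta(t)\,\delta^2(y_\perp).
$$

The commutator is thus a quark bilinear at $y_\perp=0$. Its matrix element, including all collinear interactions, is the ordinary distribution amplitude. Its two terms, one for each field of $J$, are C and E, and the factor $\theta(s)$ is the Fourier transform of $1/(k_1+k_2-i\epsilon)$.

The sum of the short- and long-distance terms is therefore Eq. (5) with the $i\epsilon$ retained, and no new function appears. Radiative corrections to the interaction also carry no $\bar n\cdot p$, so the argument applies to them as well. As a check, the pole at $k_1+k_2=0$ cancels in the sum (6). This is the combination that occurs for $\pi^0$ and $\rho^0$, where ref. [6] found no long-distance term.

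**The amplitude.** Define distribution amplitudes, with the decay constants included, by

$$
\begin{aligned}
\langle M|\bar\xi_1(t\bar n)\not{\bar n}P_L\xi_2(0)|0\rangle&=\frac{\bar p}2\int_0^1dx\,e^{ix\bar pt}\phi_{12}(x),\\
-\langle M|G^a_{\bar n\mu}(t\bar n)\,G^{a\;\mu}_{\bar n}(0)|0\rangle&=\frac{\bar p^2}2\int_0^1dx\,e^{ix\bar pt}\phi_g(x).
\end{aligned}\tag{9}
$$

In our gauge $G_{\bar n\mu}=\bar n\cdot\partial A_\mu$, so $\langle M|A^a_\perp\!\cdot\!A^a_\perp|0\rangle=\frac12\int dx\,\phi_g/(x\bar x)$. For a light meson of any spin we obtain

$$
{\cal A}=K\left[S_C\!\int\! dx\,\frac{\phi_{q'q}}{\bar x}-S_E\!\int\! dx\,\frac{\phi_{qu}}{x}+\frac{S_C+S_E}{2C_F}\!\int\! dx\,\frac{\phi_g}{x\bar x}\right],\qquad
K=-\frac{G_F}{\sqrt2}V_{cb}V_{uq'}^*\frac{4\pi\alpha_s}{N_c}. \tag{10}
$$

Each term is present only when its flavors match those of $M$.

## 3. Relations between tensor and vector modes

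Apart from flavor coefficients, the lowest terms of the conformal expansions are [9, 10, 11]

$$
\begin{aligned}
\phi_V&=6f_V\,x\bar x\,[1+B_2C_2^{3/2}(2x-1)],\\
\phi_T&=30\sqrt{\tfrac23}\,f_T\,x\bar x\,(2x-1),\qquad
\phi_g=30\sqrt{\tfrac23}\,f^g\,x^2\bar x^2 .
\end{aligned}\tag{11}
$$

The factor $\sqrt{2/3}$ comes from the helicity-zero polarization tensor. For neutral tensor mesons, the couplings to each flavor and to gluons are matrix elements of the energy-momentum tensor, $\langle T|\Theta^{q,g}_{\mu\nu}|0\rangle=\frac12f^{q,g}m_T^2\epsilon^*_{\mu\nu}$.

The integral of $\phi_T$ vanishes, which is why a local current cannot create a tensor meson. The inverse moments in Eq. (10) do not vanish:

$$
\int\frac{\phi_T}{\bar x}=-\int\frac{\phi_T}{x}=5\sqrt{\tfrac23}f_T,\qquad
\int\frac{\phi_g}{x\bar x}=5\sqrt{\tfrac23}f^g,\qquad
\int\frac{\phi_V}{\bar x}=\int\frac{\phi_V}{x}=3f_V(1+B_2).
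$$

For a non-strange state of natural parity and G-parity $G$, isospin and charge conjugation give $\int\phi_{uu}/x=-G\int\phi_{dd}/\bar x$. The quark terms of Eq. (10) are then proportional to $S_C+G\,S_E$. The $f_2$ therefore goes with the $\rho^0$, and the $a_2^0$ with the $\omega$.

By Eq. (6), the gluon term of the $f_2$ has the same soft factor as its quark terms. It only replaces $f^u$ by $f^u+\frac38f^g$. The analogous quark and gluon contributions are known in the electroproduction of pion pairs [12]. For $\eta^{(\prime)}$ the gluon term vanishes at this order [7].

The resulting amplitudes are listed in Table 1. In each row the soft numbers cancel in the ratio, so that

$$
\frac{Br(\bar B\to DT)}{Br(\bar B\to DV)}=r^2\,\frac{|{\bf p}_T|}{|{\bf p}_V|},\qquad r=\left|\frac{F_T}{F_V}\right| . \tag{12}
$$

At lowest order, $F_V=3f_V(1+B_2)$ and $F_T=5\sqrt{2/3}\,\tilde f_T$. Here $\tilde f_T$ equals $f_T$ for $a_2$ and $K_2^*$, $\sqrt2(f^u+\frac38f^g)$ for $f_2$, and $f^s+\frac38f^g$ for $f_2'$.

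**The order $\alpha_s$ correction.** We first show that only the color-singlet operator in Eq. (2) is needed at leading order in $1/N_c$.

- In every graph for C, the leg of the weak current that ends on $\psi_u$ must pass its large momentum to $M$. At least one gluon therefore spans the weak vertex, and the same holds for E.
- With $T^a$ at that vertex the graph is non-planar, and is suppressed by $1/N_c^2$ relative to the singlet graph.
- The octet soft matrix element is larger than the singlet one by at most $N_c$, while $c_8=O(1/N_c)$. The octet thus contributes at relative order $1/N_c^2$.
- The $x$-dependent hard correction to $c_0$ is proportional to $\alpha_sC_2$ [13], and is also of relative order $1/N_c^2$.

The singlet light current is local and is decoupled from the heavy quarks. Graph C and its corrections describe the process current + quark → $(q\bar q)$ + quark in massless QCD. This is the subprocess of longitudinal meson electroproduction, with

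$$
Q^2=\bar p\,(k_1+k_2),\qquad u=\frac{k_1}{k_1+k_2},\qquad v=\bar x .
$$

Its non-singlet kernel is known at one loop [14]. The tree kernel is multiplied by $1+\alpha_s{\cal I}/4\pi$, where in the $\overline{\rm MS}$ scheme

$$
\begin{aligned}
{\cal I}={}&\beta_0\Big[\frac53-\ln\frac{uvQ^2}{\mu^2}\Big]+C_F\Big[(6+2\ln uv)\ln\frac{Q^2}{\mu^2}+\ln^2(uv)+6\ln uv\\
&-\frac{\ln u}{1-u}-\frac{\ln v}{1-v}-\frac{28}3\Big]+O(1/N_c),
\end{aligned}\tag{13}
$$

and $\beta_0=9$ for three flavors. The part of ${\cal I}$ that depends on $x$ is

$$
I(x)=-\beta_0\ln\bar x+C_F\Big[(2\ell+6)\ln\bar x+\ln^2\bar x-\frac{\ln\bar x}{x}\Big],\qquad
\ell=\ln\frac{\bar p\,(k_1-i\epsilon)}{\mu^2}. \tag{14}
$$

The result for E follows from $x\leftrightarrow\bar x$ and $k_1\leftrightarrow k_2$.

Terms independent of $x$ are common to $T$ and $V$ and cancel in $r$. Equation (14) is linear in $\ell$, so the soft integration replaces $\ell$ by its average with the tree-level weight. This average is the same for the two mesons in a row of Table 1. From now on $\ell$ denotes that average.

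The $n$-th Gegenbauer term enters Eq. (10) with the normalized weight $2xC_n^{3/2}(2x-1)$. The required averages are elementary:

| $n$ | $\langle\ln\bar x\rangle_n$ | $\langle\ln^2\bar x\rangle_n$ | $\langle(\ln\bar x)/x\rangle_n$ |
|---|---|---|---|
| 0 | $-3/2$ | $7/2$ | $-2$ |
| 1 | $-17/6$ | $151/18$ | $-3$ |
| 2 | $-43/12$ | $937/72$ | $-11/3$ |

With $H_n=\langle I\rangle_n-\langle I\rangle_0$ we find

$$
H_1=\frac43\beta_0-C_F\Big(\frac83\ell+\frac{19}9\Big),\qquad
H_2=\frac{25}{12}\beta_0-C_F\Big(\frac{25}6\ell+\frac{95}{72}\Big). \tag{15}
$$

Our main result is Eq. (12) with

$$
r=\frac53\sqrt{\frac23}\;\frac{\tilde f_T}{f_V}\left|\frac{1+\frac{\alpha_s}{4\pi}H_1}{1+B_2\left(1+\frac{\alpha_s}{4\pi}H_2\right)}\right| . \tag{16}
$$

The coefficients of $-\ell$ in Eq. (15) are $8C_F/3$ and $25C_F/6$. These are the anomalous dimensions of $f_T$ and $B_2$, so the $\mu$ dependence cancels to this order.

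For $f_2$ and $f_2'$ we omit the one-loop flavor-singlet graphs, which are smaller than those kept by $n_f/N_c$. We apply the same correction factor to their small gluon term.

## 4. Mixing of states, decay constants and results

We take ideal mixing at 1 GeV. At that scale we set $f^g=0$, as ref. [10] does on the basis of $\Upsilon\to\gamma f_2$. The inputs at 1 GeV are:

- For $f_2,\ a_2,\ K_2^*,\ f_2'$: $f_T=102,\ 107,\ 118,\ 126$ MeV [9]. We assign these a 10% error.
- For $\rho,\ \omega,\ K^*,\ \phi$: $f_V=213(5),\ 197(8),\ 204(7),\ 233(4)$ MeV and $B_2=0.17(7),\ 0.15(12),\ 0.16(9),\ 0.23(8)$ [11].

We work at $\mu=1.5$ GeV, with $\alpha_s(\mu)=0.35$ and $L=\alpha_s(\mu)/\alpha_s(1\,{\rm GeV})=0.73$. Flavor non-singlet tensor couplings scale as $L^{32/81}$, and $B_2$ as $L^{50/81}$. The sum $f^u+f^d+f^s+f^g$ is constant, and $f^g$ is the fraction $\frac{16}{25}(1-L^{50/81})$ of it. This gives

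$$
\tilde f_T=99,\ 94,\ 104,\ 117\ {\rm MeV}\quad{\rm for}\quad f_2,\ a_2,\ K_2^*,\ f_2' .
$$

The $f_2'$ amplitude also contains an $S_E$ term, with coefficient $f^u+\frac38f^g\simeq0.05\,\tilde f_{f_2'}$, which we neglect.

Since $\mu^2\simeq\bar p\Lambda$, we take ${\rm Re}\,\ell=0\pm1$. This range is an estimate, and it changes $r$ by only 6%. The imaginary part of $\ell$ affects $r$ at order $\alpha_s^2$. The one-loop correction raises $r$ by about 20%.

The results are given in Table 2. The three measured ratios agree with Eq. (16) within the combined errors for $\bar B^0$ decays, and within 1.5 standard deviations for $\bar B_s$. No parameter has been fitted to a tensor mode. For $\bar B^0\to D^0f_2$ we obtain $1.3\times10^{-4}$, compared with $0.95\times10^{-4}$ in PQCD [5] and $(1.56\pm0.21)\times10^{-4}$ from experiment.

Heavy quark symmetry makes the soft numbers equal for $D$ and longitudinal $D^*$ [6]. Table 2 therefore also gives the longitudinal $D^*T$ rates, up to a small change of phase space. For the charged mode, isospin gives

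$$
{\cal A}(B^-\to D^0K_2^{*-})={\cal A}(\bar B^0\to D^0\bar K_2^{*0})+{\cal A}(\bar B^0\to D^+K_2^{*-}).
$$

The last amplitude describes tensor emission and vanishes under the factorization hypothesis [15]. If it is neglected, $Br(B^-\to D^0K_2^{*-})\simeq2.4\times10^{-5}$, to be compared with $4.6\times10^{-7}$ in ref. [3].

**The modes $B\to K^*D_2^*$.** The color-allowed amplitude is proportional to the kaon decay constant [8, 13], which fixes the ratio of $K^*$ to $K$ rates for $\bar B^0$. The $B^-$ decay has in addition a color-suppressed amplitude. By Eq. (10) with $H=D_2^*$, this amplitude scales with the decay constant in the same way, provided that $\phi_K$ and $\phi_{K^*}$ have the same shape. The ratio is then the same for both charges.

The heavy-quark-limit form factors of ref. [16] give

$$
\frac{\Gamma(D_2^*K^*)}{\Gamma(D_2^*K)}=\frac{f_{K^*}^2}{f_K^2}\,\frac{\tau^2(w_V)}{\tau^2(w_P)}\,
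\frac{(w_V^2-1)^{3/2}(w_V+1)\left[(w_V+1)(1-y)^2+3w_Vm_{K^*}^2/m_B^2\right]}{(w_P^2-1)^{5/2}(1+y)^2}. \tag{17}
$$

Here $y=m_{D_2^*}/m_B$, and the recoils are $w_P=1.296$ and $w_V=1.275$. With $f_K=156$ MeV and a slope $-\tau'/\tau=2\pm1$, the three factors are $1.72$, $1.09$ and $1.04$. Their product is $1.94\pm0.16$.

The measured values of $Br(B\to D_2^*K)\,Br(D_2^*\to D\pi^\pm)$ are $(2.03\pm0.35)\times10^{-5}$ for $\bar B^0$ and $(2.32\pm0.23)\times10^{-5}$ for $B^-$ [1, 2]. If $D\pi$ and $D^*\pi$ saturate the $D_2^*$ width, $Br(D_2^*\to D\pi^\pm)=0.40$. We then obtain

$$
Br(\bar B^0\to K^{*-}D_2^{*+})=(1.0\pm0.2)\times10^{-4},\qquad
Br(B^-\to K^{*-}D_2^{*0})=(1.1\pm0.2)\times10^{-4}. \tag{18}
$$

The first value is a standard use of color transparency. The second also relies on Eq. (8). Both are about twice those of ref. [3].

**Accuracy.** The errors above are parametric. They exclude higher Gegenbauer moments and the $SU(3)$-breaking moments of $K^*$ and $K_2^*$. The latter enter the $\bar B^0\to D^0\bar K_2^{*0}$ and $\bar B_s\to D^0K_2^{*0}$ ratios with opposite signs.

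The errors also exclude power corrections, which we have not computed and which need not be small. For equal shapes, Eq. (10) gives $|{\cal A}(D^0\rho^0)/{\cal A}(D^0\pi^0)|=f_\rho/f_\pi\simeq1.6$, while the data give 1.1. Transverse polarization, absent at this order, makes up about half of $\bar B_s\to D^{*0}\phi$ [17]. We therefore estimate a further uncertainty of about 30% in $r$, and we make no prediction for the total $D^*T$ rates.

## 5. Conclusions

At leading power, the color-suppressed $b\to c\bar uq'$ decays to a light tensor meson are determined by measured vector-meson modes and by light-meson distribution amplitudes. This holds for strange mesons as well, because the long-distance term of ref. [6] reduces to an equal-time commutator. The two-gluon component of the $f_2$ introduces no new soft parameter. The one-loop correction at leading color is given by Eqs. (15) and (16).

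The resulting $\bar B^0\to D^0\bar K_2^{*0}$ rate accounts for the factor of fifty between the estimate of ref. [3] and experiment. The predictions for $\bar B^0\to D^0a_2^0$, $\bar B^0\to D_s^+K_2^{*-}$, $\bar B_s\to D^0f_2'$ and $B\to K^*D_2^*$ lie between $10^{-5}$ and about $10^{-4}$, within reach of LHCb and Belle II.

---

| $q'$ | Vector mode | Amplitude | Tensor mode | Amplitude |
|---|---|---|---|---|
| $s$ | $\bar B^0\to D^0\bar K^{*0}$ | $F_{K^*}S_C$ | $\bar B^0\to D^0\bar K_2^{*0}$ | $F_{K_2^*}S_C$ |
| $s$ | $\bar B_s\to D^0\phi$ | $F_\phi S_C$ | $\bar B_s\to D^0f_2'$ | $F_{f_2'}S_C$ |
| $d$ | $\bar B^0\to D^0\rho^0$ | $-F_\rho(S_C+S_E)/\sqrt2$ | $\bar B^0\to D^0f_2$ | $F_{f_2}(S_C+S_E)/\sqrt2$ |
| $d$ | $\bar B^0\to D^0\omega$ | $F_\omega(S_C-S_E)/\sqrt2$ | $\bar B^0\to D^0a_2^0$ | $-F_{a_2}(S_C-S_E)/\sqrt2$ |
| $d$ | $\bar B_s\to D^0K^{*0}$ | $F_{K^*}S_C$ | $\bar B_s\to D^0K_2^{*0}$ | $F_{K_2^*}S_C$ |
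| $d$ | $\bar B^0\to D_s^+K^{*-}$ | $-F_{K^*}S_E$ | $\bar B^0\to D_s^+K_2^{*-}$ | $F_{K_2^*}S_E$ |

Table 1. Amplitudes of the paired vector and tensor modes, in units of the constant $K$ of Eq. (10). In each row, $S_C$ and $S_E$ refer to the heavy-meson transition of that row.

| Tensor mode | $r$, lowest order | $r$, Eq. (16) | $r$, measured | $Br$ of vector mode | $Br$ predicted | $Br$ measured |
|---|---|---|---|---|---|---|
| $\bar B^0\to D^0\bar K_2^{*0}$ | 0.61 | 0.73(11) | 0.71(16) | $4.5\pm0.6$ | $2.2\pm0.7$ | $2.1\pm0.9$ |
| $\bar B_s\to D^0f_2'$ | 0.57 | 0.67(9) | – | $2.30\pm0.25$ | $1.0\pm0.3$ | – |
| $\bar B^0\to D^0f_2$ | 0.55 | 0.66(9) | 0.72(5) | $32.1\pm2.1$ | $13\pm4$ | $15.6\pm2.1$ |
| $\bar B^0\to D^0a_2^0$ | 0.58 | 0.69(12) | – | $25.4\pm1.6$ | $11\pm4$ | – |
| $\bar B_s\to D^0K_2^{*0}$ | 0.61 | 0.73(11) | 0.52(10) | $44\pm6$ | $22\pm7$ | $11\pm4$ |
| $\bar B^0\to D_s^+K_2^{*-}$ | 0.61 | 0.73(11) | – | $3.5\pm1.0$ | $1.7\pm0.7$ | – |

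Table 2. Amplitude ratios and branching ratios, the latter in units of $10^{-5}$. Data are from refs. [1, 2, 17]. The phase-space ratios in Eq. (12) lie between 0.92 and 0.95. The errors do not include power corrections.
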